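\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{General covariance from $GL(4)$ breaking
at all orders of the derivative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, to all orders in derivatives and without assuming any gauge symmetry, the consistent effective field theories of the Goldstone bosons of the affine group broken to the Lorentz group. If the free two-derivative theory has no ghosts, only two things can happen. Either a generic linear wave admits no perturbative completion, or an affine-covariant local field redefinition turns the whole action into General Relativity, Unimodular Gravity or a dilaton gravity, with corrections built from covariant tensors. In particular, the consistent theories that propagate only a graviton are classically equivalent at every order, up to the status of the cosmological constant. We also show that the torsion-free choice of the coset spin connection is not required by the absence of ghosts in the free theory, but is forced at second order in perturbation theory.
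\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The idea that the metric is the Goldstone field of a broken affine symmetry goes back to Isham, Salam and Strathdee \cite{ISS} and to Borisov and Ogievetsky \cite{BO}, who applied nonlinear realizations \cite{CCWZ} to gravity. Tomboulis revisited the direct breaking to the Lorentz group in Ref.~\cite{Tomboulis}. Recently, Viacava and Zanusso \cite{VZ} compared it with cascades through larger subgroups. They argued that the resulting effective field theories (EFTs) agree at the lowest order for Einstein--Hilbert-like actions, but can differ at higher orders. They left open whether stability selects the torsion-free spin connection.

The obstacle to a general comparison is that $\partial_\rho g_{\mu\nu}$ is a tensor under the affine group. The coset therefore has many more invariants than General Relativity (GR), namely those of symmetric teleparallel gravity in the coincident gauge. The known constraints on them concern the lowest orders. The free theory has a ghost unless it is invariant under linearized volume-preserving diffeomorphisms (TDiff) \cite{vN,ABGV}. The healthy two-derivative actions were identified in Refs.~\cite{BelloMorales,GanzSpinelli}. With up to four derivatives, Ref.~\cite{Pala} lists $116$ parity-even operators and analyzes their quadratic action.

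A separate line of work derives invariance under all diffeomorphisms (Diff) from the consistency of the Fierz--Pauli theory \cite{Wald,BDGH}. The strongest result for our purposes is that of Barnich, Brandt and Henneaux \cite{BBH}: a deformation of GR that keeps four gauge symmetries can be made covariant by a local field redefinition. That analysis does not ask the redefinition to respect the affine group. It also does not cover TDiff theories, whose gauge parameters are constrained and which have additional conservation laws \cite{Elfimov}.

Our aim is to solve the problem at all orders and for all the patterns that contain a graviton. Under the Lorentz group, $\mathfrak{gl}(4,\mathbb R)$ splits into the Lorentz algebra, nine shears and one dilatation. The two intermediate subalgebras used in Ref.~\cite{VZ} are thus the only ones. A cascade merely reparametrizes the final coset, so what matters is which Goldstone fields are kept. Without the shear fields the metric is conformally flat and has no helicity-two mode. This leaves two cases:
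\begin{itemize}
\item[(A)] ten fields, with symmetry $GL^+(4,\mathbb R)\ltimes\mathbb R^4$;
\item[(B)] nine fields, with symmetry $SL(4,\mathbb R)\ltimes\mathbb R^4$.
\end{itemize}
Heavy fields with invariant couplings, for example a massive Weyl vector, only change the coefficients of these EFTs when they are integrated out.

We state the classification in Sect.~\ref{sect:action} and derive it in Sects.~\ref{sect:leading} and \ref{sect:higher}. Our consistency criterion is a weakened form of Wald's \cite{Wald}, and the descent method is that of Refs.~\cite{BDK,BBH} (see Ref.~\cite{Kreuzer} for an earlier BRST treatment of TDiff). The appendices supply what is needed to use it on shell for TDiff and within the affine-covariant class.

\section{Breaking to the Lorentz group}\label{sect:action}

Let $\xi_{ab}$ be the Goldstone fields, traceless in case (B). The Maurer--Cartan form \cite{Tomboulis,VZ} provides the vierbein $e=\exp(-\xi)$, the coframe $\hat\omega^a=e^a{}_\mu\dd x^\mu$, and the symmetric and antisymmetric parts of $-\dd e\,e^{-1}=D+\omega$. We set $h=-2\xi$ and
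\begin{equation}
 g_{\mu\nu}=(\eta\exp h)_{\mu\nu}\,,\qquad
 \phi=\log\sqrt{-g}=\tfrac12\tr h\,,
\end{equation}
with signature $(-,+,+,+)$. In case (B), $\phi=0$. The Goldstone covariant derivative is $D_{cab}=-\frac12Q_{cab}$, where $Q_{\rho\mu\nu}=\partial_\rho g_{\mu\nu}$. The general coset action is therefore
\begin{equation}\label{eq:S}
 S=\sum_{n=2,4,\dots}\ell^{\,n-2}S_n\,,\qquad
 S_n=\int\dd^4x\,{\cal L}_n\,.
\end{equation}
Here $\ell$ is a formal length, and ${\cal L}_n/\sqrt{-g}$ is any linear combination of complete contractions of partial derivatives of the metric, $n$ derivatives in total, with $g^{\mu\nu}$ and $\epsilon^{\mu\nu\rho\sigma}/\sqrt{-g}$. The term $n=0$ is trivial in case (B), and must vanish in case (A) for constant metrics to be vacua. Wess--Zumino terms are added in Sect.~\ref{sect:WZ}.

We call $S$ \emph{ghost-free} if the quadratic part of $S_2$ gives a kinetic term to the helicity-two modes and has non-negative energy at every nonzero spatial momentum. A \emph{linear solution} is a formal power series $h(x)$ that solves the linearized equations of $S_2$. We call it \emph{extendable} if the full equations have a formal solution
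\begin{equation}\label{eq:series}
 g=\eta\exp\sum_{i\ge1,\;j\ge0}t^i\ell^jh_{ij}(x)\,,\qquad h_{10}=h\,.
\end{equation}
We impose neither convergence nor boundary conditions, so this is a very weak notion of a perturbative solution.

\medskip
\noindent\textbf{Theorem.} \emph{For a ghost-free action \eqref{eq:S}, the following are equivalent.}
\begin{itemize}
\item[(a)] \emph{Every polynomial in the Taylor coefficients of $h$ that vanishes on the extendable solutions vanishes on all linear solutions.}
\item[(b)] \emph{Every linear solution is extendable.}
\item[(c)] \emph{An affine-covariant local redefinition $g\to g+\ell^2X_2+\ell^4X_4+\dots$, where $X_k$ has $k$ derivatives, brings the Lagrangian to one of the following forms, up to normalization and total derivatives.}
\end{itemize}
\emph{In case (A),}
\begin{align}
 {\cal L}_{\rm I}&=\sqrt{-g}\,\big[R+\ell^2F({\rm Riem})\big]\,,\label{eq:I}\\
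 {\cal L}_{\rm II}&=\sqrt{-g}\,\big[R-\tfrac a2(\partial\phi)^2
 +\ell^2\kappa\,\phi\,R\tilde R\nonumber\\
 &\qquad\qquad+\ell^2F({\rm Riem},\nabla\phi)\big]\,,\qquad a>0\,.\label{eq:II}
\end{align}
\emph{In case (B), where the redefinition preserves $\det g=-1$,}
\begin{equation}\label{eq:III}
 {\cal L}_{\rm III}=R+\ell^2F({\rm Riem})\,.
\end{equation}
\emph{Here $R\tilde R$ is the Pontryagin scalar, and $F$ is a series in $\ell^2$ of scalar polynomials in its arguments and their Levi-Civita derivatives, starting with four derivatives.}
\medskip

The gauge group is Diff for type I and TDiff for types II and III. The implication (b)$\Rightarrow$(a) is trivial, and (c)$\Rightarrow$(b) is shown in Appendix~\ref{app:shell}. From now on we assume (a) and derive (c).

Our main tool is the response of an action to $\delta g=\pounds_\zeta g$. Writing $E^{\mu\nu}=\delta S/\delta g_{\mu\nu}$, we have
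\begin{equation}\label{eq:N}
\begin{split}
 \delta S&=\int\dd^4x\,\zeta^\mu N_\mu\,,\\
 N_\mu&=E^{\alpha\beta}\partial_\mu g_{\alpha\beta}
 -2\partial_\alpha(E^{\alpha\beta}g_{\beta\mu})\,.
\end{split}
\end{equation}
In case (B), $E^{\mu\nu}$ is taken trace-free and $\partial_\mu\zeta^\mu=0$. The one-form $N[S]=N_\mu\dd x^\mu$ vanishes on the solutions of $S$. The action is Diff invariant when $N=0$ identically, and TDiff invariant when $\dd N=0$ identically.

\section{The leading order}\label{sect:leading}

We first determine $S_2$. The outcome agrees with Refs.~\cite{BelloMorales,GanzSpinelli}, but we need to obtain it from condition (a).

Let $Q_\mu=Q_{\mu\nu}{}^\nu$ and $\tilde Q_\mu=Q^\nu{}_{\nu\mu}$, and let $I_1=Q_{\rho\mu\nu}Q^{\rho\mu\nu}$ and $I_2=Q_{\rho\mu\nu}Q^{\mu\rho\nu}$. With $\simeq$ denoting equality up to total derivatives,
\begin{equation}\label{eq:RQ}
 \sqrt{-g}R\simeq\tfrac14\sqrt{-g}\,(-I_1+2I_2+Q^2-2Q\cdot\tilde Q)\,.
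\end{equation}
After integration by parts, ${\cal L}_2$ is quadratic in $Q_{\rho\mu\nu}$. There are five even contractions and one odd contraction, which we arrange as
\begin{equation}\label{eq:L2}
\begin{split}
 {\cal L}_2\simeq{}&\sqrt{-g}\,\big[zR-\tfrac a2(\partial\phi)^2+\mu\tilde Q^2\big]\\
 &+b\,{\cal B}+k_+{\cal K}_++k_-{\cal K}_-\,.
\end{split}
\end{equation}
Here, with $\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$,
\begin{equation}
\begin{split}
 {\cal B}&=\partial_\mu\phi\,\partial_\nu\mathfrak g^{\mu\nu}\,,\qquad
 {\cal K}_+=\sqrt{-g}\,(I_2-\tilde Q^2)\,,\\
 {\cal K}_-&=\epsilon^{\mu\nu\rho\sigma}g^{\alpha\beta}Q_{\mu\nu\alpha}Q_{\rho\sigma\beta}\,.
\end{split}
\end{equation}
The terms with $a$ and $b$ are absent in case (B). The quadratic parts of ${\cal K}_\pm$ are total derivatives.

\subsection{Ghosts and second-order obstructions}

The helicity-two modes require $z>0$, and we normalize $z=1$. The fields $A_0=h_{01}$ and $A_3=h_{31}$, taken to depend on $x^0$ and $x^3$, decouple from the others. Their Lagrangian is $\frac12(\dot A_3-A_0')^2+\mu(\dot A_0-A_3')^2$, with energy density
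\begin{equation}
 \tfrac12(\dot A_3^2-A_0'^2)+\mu(\dot A_0^2-A_3'^2)\,.
\end{equation}
If $\mu\ne0$ the initial data are unconstrained, and data with only $A_0\neq0$ have negative energy. Hence $\mu=0$, as in Refs.~\cite{vN,ABGV}.

Only ${\cal B}$ and ${\cal K}_\pm$ now contribute to $\dd N[S_2]$. Under TDiff, $\phi$ is a scalar, and $\partial_\nu\mathfrak g^{\mu\nu}$ transforms as a vector up to the term $-\mathfrak g^{\alpha\beta}\partial_\alpha\partial_\beta\zeta^\mu$. Thus
\begin{equation}\label{eq:NB}
 \dd N[{\cal B}]=-\partial_\alpha\partial_\beta\big(\dd\mathfrak g^{\alpha\beta}\wedge\dd\phi\big)\,.
\end{equation}
It follows that $\dd N[S_2]$ starts at second order in $h$. Its quadratic part vanishes on extendable solutions, and by (a) on all linear solutions.

We test this on $h=H_1e^{p_1\cdot x}+H_2e^{p_2\cdot x}$, first with traceless $H_{1,2}$, so that Eq.~\eqref{eq:NB} does not contribute. Let $p_3=-p_1-p_2$ and
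\begin{equation}
 H_j=p_j\otimes\zeta_j+\zeta_j\otimes p_j\,,\quad \zeta_j\cdot p_j=0\,,\quad j=2,3\,.
\end{equation}
The second wave is a linearized TDiff, so it is a solution for any $p_2$. The cross term of $N$ must be parallel to $p_3$, hence orthogonal to $\zeta_3$. By Eq.~\eqref{eq:N}, this says that $k_+V_++k_-V_-=0$, where $V_\pm$ are the cubic vertices of ${\cal K}_\pm$,
\begin{equation}
\begin{split}
 V_+&=\sum\big[(H_jp_k)\cdot H_i(H_kp_j)\\
 &\qquad\quad-(H_jp_j)\cdot H_i(H_kp_k)\big]\,,\\
 V_-&=-\sum\epsilon^{\mu\nu\rho\sigma}p_{j\mu}p_{k\rho}(H_jH_iH_k)_{\nu\sigma}\,.
\end{split}
\end{equation}
The sums run over the permutations $(i,j,k)$ of $(1,2,3)$. These vertices do not depend on the parametrization of the metric, because the corresponding quadratic actions vanish.

Let $p_1=(1,0,0,1)$, and let $p_2$ lie in the $(x^0,x^3)$ plane with $s=p_1\cdot p_2\ne0$. We denote the spatial unit vectors by $\hat e_i$.
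\begin{itemize}
\item Take the graviton $H_1={\rm diag}(0,1,-1,0)$ and $\zeta_2=\zeta_3=\hat e_1$. The reflection of $x^2$ gives $V_-=0$. Since $H_1$ annihilates all three momenta, $V_+=2[(p_2\cdot p_3)^2-p_2^2p_3^2]=2s^2$. Hence $k_+=0$.
\item Take the TDiff mode $H_1=p_1\otimes p_1$, with $\zeta_2=\hat e_1$ and $\zeta_3=\hat e_2$. The indices $\nu,\sigma$ in $V_-$ must be transverse, so only $i=1$ contributes. Since $H_2H_1H_3=-s^2\,\hat e_1\otimes\hat e_2$, we find $|V_-|=2|s|^3$. Hence $k_-=0$.
\end{itemize}

In case (A) it remains to fix $b$. The linear equations are
\begin{equation}
\begin{split}
 \Box h_{\mu\nu}&-2\partial_{(\mu}\partial^\rho h_{\nu)\rho}-v\,\eta_{\mu\nu}\Box\tr h\\
 &+(1+b)(\partial_\mu\partial_\nu\tr h+\eta_{\mu\nu}\partial^\rho\partial^\sigma h_{\rho\sigma})=0
\end{split}
\end{equation}
for some constant $v$. They are solved by the wave with null momentum $p_1$ and $(H_1)^\mu{}_\nu=\frac12{\rm diag}(1+b,-b,-b,1+b)$, which has unit trace. For the second wave take $p_2=\hat e_1$ and $\zeta_2=\hat e_3$. The cross term of Eq.~\eqref{eq:NB} then has coefficient $p_2\wedge p_1\neq0$, so $b=0$.

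Finally, a linearized diffeomorphism with $\phi=\partial\cdot\zeta$ and $\Box\phi=0$ is a solution whose energy is $a$ times that of a free scalar. Thus $a\ge0$, and $S_2$ is the leading term of type I, II or III.

\subsection{The spin connection}

The coset allows the connections \cite{VZ}
\begin{equation}
 \Omega_{cab}=\omega_{cab}+c_1(D_{bac}-D_{abc})\,,
\end{equation}
with torsion $T_a=-(1+c_1)D_{ab}\wedge\hat\omega^b$. Their contortion is $\frac12(1+c_1)(Q_{abc}-Q_{bac})$. Apart from a divergence, it adds $\frac14(1+c_1)^2[I_1-I_2-(Q-\tilde Q)^2]$ to the scalar curvature. Using Eq.~\eqref{eq:RQ}, we obtain
\begin{equation}\label{eq:c1}
\begin{split}
 \sqrt{-g}R(\Omega)&\simeq-c_1(2+c_1)\sqrt{-g}R+\tfrac14(1+c_1)^2{\cal K}_+\,,\\
 T^a\wedge T_a&=\tfrac14(1+c_1)^2\,{\cal K}_-\,\dd^4x\,.
\end{split}
\end{equation}
The Einstein--Hilbert action of $\Omega$ therefore has a healthy Fierz--Pauli limit on the whole interval $-2<c_1<0$. Its perturbation theory, however, is obstructed at second order unless $c_1=-1$. A nonzero term $T^a\wedge T_a$ is excluded in the same way.

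\section{Beyond the leading order}\label{sect:higher}

We work with polynomials in $g_{\mu\nu}$, $(-g)^{\pm1/2}$ and the derivatives of the metric. The symbol $\approx$ denotes equality modulo the field equations $E_2^{\mu\nu}$ of $S_2$ and their derivatives, and ${\cal A}$ is the corresponding quotient algebra. \emph{Covariant} will refer to the affine group. \emph{Natural} will mean tensorial under the gauge group of $S_2$, that is, built from the metric, the curvature, $\phi$ for type II, and their Levi-Civita derivatives.

These polynomial spaces are sums of finite-dimensional irreducible representations of the linear group. Any equivariant linear relation can therefore be projected onto its invariant part, and also onto a fixed number of derivatives.

\subsection{The obstruction}

We proceed by induction. Suppose that $S_2,\dots,S_{n-2}$ already have the form stated in the Theorem, with $n\ge4$. Let ${\cal N}=N$ for type I, and ${\cal N}=\dd N$ for types II and III. On a solution \eqref{eq:series},
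\begin{equation}
 0={\cal N}[S]=\ell^{\,n-2}{\cal N}[S_n]+O(\ell^{\,n})\,.
\end{equation}
Thus ${\cal N}[S_n]$ vanishes on the $\ell=0$ part of the solution, which solves $E_2=0$. We show in Appendix~\ref{app:shell} that a covariant tensor which is nonzero in ${\cal A}$ starts, on such solutions, with $t^k$ times a nonzero polynomial in the linear solution $h$. Condition (a) then implies
\begin{equation}\label{eq:obstruction}
 {\cal N}[S_n]\approx0\,.
\end{equation}

To solve this equation we use four facts, which are proved in Appendix~\ref{app:forms}. All of them hold in ${\cal A}$, and the ghosts are introduced below.
\begin{itemize}
\item[(F1)] A closed form of degree at most three and ghost number at least two is exact. A closed function of positive ghost number vanishes.
\item[(F2)] A closed covariant one-form of density weight $\sigma\ge0$, with $w+1$ derivatives and $w>2\sigma$, is the differential of a covariant scalar of the same density weight.
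\item[(F3)] For type I, a closed covariant scalar with a positive number of derivatives vanishes.
\item[(F4)] For type I, a closed natural three-form is the differential of a natural two-form.
\end{itemize}

\subsection{Descent equations}

Introduce anticommuting ghosts $\chi^\mu$, subject to $\partial_\mu\chi^\mu=0$ for TDiff. The differential $\gamma$ is defined by $\gamma g=\pounds_\chi g$ and $\gamma\chi^\mu=\chi^\nu\partial_\nu\chi^\mu$, and it anticommutes with $\dd$. It is well defined on ${\cal A}$ because $S_2$ is gauge invariant.

Let $L={\cal L}_n\dd^4x$, so that $\gamma L\simeq\chi^\mu N_\mu[S_n]\,\dd^4x$. For type I the right-hand side vanishes on shell. For types II and III, Eq.~\eqref{eq:obstruction} and (F2), with $\sigma=1$ and $w=n$, give $N_\mu\approx\partial_\mu f$. Hence $\chi^\mu N_\mu\approx\partial_\mu(f\chi^\mu)$. In all cases
\begin{equation}\label{eq:first}
 \gamma L+\dd a_1\approx0\,.
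\end{equation}
Applying $\gamma$ shows that $\gamma a_1$ is a closed three-form of ghost number two. Repeated use of (F1) gives $\gamma a_p+\dd a_{p+1}\approx0$ for $p=1,2,3$, and $\gamma a_4\approx0$. Therefore
\begin{equation}
 (\gamma+\dd)\tilde L\approx0\,,\qquad\tilde L=L+a_1+\dots+a_4\,.
\end{equation}
The derivation $\rho=\dd x^\mu\,\partial/\partial\chi^\mu$ satisfies $[\rho,\gamma]=\dd$ and $[\rho,\dd]=0$, so $\gamma+\dd=e^\rho\gamma e^{-\rho}$. Consequently $e^{-\rho}\tilde L$ is a cocycle of $\gamma$ in which the $\dd x^\mu$ are spectators.

To compute the cohomology of $\gamma$ we change variables as in Refs.~\cite{BDK,BBH}. The derivatives of the metric are equivalent to the covariant derivatives of the curvature together with the free variables
\begin{equation}
 u^\nu_{\mu_1\dots\mu_k}=\partial_{(\mu_1}\cdots\partial_{\mu_{k-2}}\Gamma^\nu_{\mu_{k-1}\mu_k)}\,,\qquad k\ge2\,.
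\end{equation}
We have $\gamma u^\nu_{\mu_1\dots\mu_k}=\partial_{\mu_1}\cdots\partial_{\mu_k}\chi^\nu$ plus terms with fewer derivatives of $\chi$. For TDiff we keep only the trace-free part of $u$. Its trace can be traded for $\nabla_{(\mu_1}\cdots\nabla_{\mu_{k-1})}\phi$ by a triangular change of variables, because under a general diffeomorphism both shift at top order by $\partial_{\mu_1}\cdots\partial_{\mu_{k-1}}\partial\cdot\zeta$. In case (B) these variables are set to zero.

The pairs $(u,\gamma u)$ are not constrained by the field equations, which are natural, so they drop out of the cohomology. We are left with the components $\tau$ of natural tensors, with $\chi^\mu$, and with $C^\mu{}_\nu=\nabla_\nu\chi^\mu$. They obey
\begin{equation}
\begin{split}
 \gamma\tau&=C\cdot\tau+\chi^\mu\nabla_\mu\tau\,,\qquad\gamma\chi=-C\chi\,,\\
 \gamma C&=-C^2+{\cal R}\,,
\end{split}
\end{equation}
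where the dot is the action of $\mathfrak{gl}(4)$ on tensors and ${\cal R}^\mu{}_\nu=\frac12R^\mu{}_{\nu\rho\sigma}\chi^\rho\chi^\sigma$. For TDiff, $\tr C=\chi^\mu\partial_\mu\phi$, and only the trace-free part of $C$ is independent.

The part of $\gamma$ that does not increase the number of undifferentiated ghosts $\chi^\mu$ is the Lie algebra differential of $\mathfrak k$, where $\mathfrak k=\mathfrak{gl}(4)$ for Diff and $\mathfrak k=\mathfrak{sl}(4)$ for TDiff. For a reductive algebra with completely reducible coefficients, the cohomology is the tensor product of the invariants with $H^*(\mathfrak k)$ \cite{HS}. Here the invariants are the natural $p$-forms $b_p$, written with $\chi$ in place of $\dd x$, and $\gamma$ acts on them as the exterior derivative. The generators of $H^*(\mathfrak k)$ are $\tr C^3$, $\tr C^5$, $\tr C^7$ and, for Diff only, $\tr C$. They are the leading parts of Chern--Simons forms $q_r$, the first two being
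\begin{equation}
 q_1=\tr C\,,\qquad q_3=\tr\big(C{\cal R}-\tfrac13C^3\big)\,,
\end{equation}
with $\gamma q_1=0$ and $\gamma q_3=\tr{\cal R}^2$. The filtration by the number of $\chi$'s is finite. Hence the subcomplex generated by the $b_p$ and the $q_r$ has the same cohomology as the full complex.

We can thus replace the coefficient of each monomial in $\dd x$ of $e^{-\rho}\tilde L$ by a cocycle of this subcomplex. All such cocycles are $SL(4)$ invariant, so the projection onto invariants leaves only the monomials $1$ and $\dd^4x$. The second gives a natural four-form. We now apply $e^\rho$ and set the ghosts to zero, which replaces $\chi$ by $\dd x$ and $C$ by the Levi-Civita connection one-form. In particular, $q_1$ becomes $\dd\phi$. The result is
\begin{equation}\label{eq:L}
 L\approx b_4+q_3\,b_1+\dd\phi\,(b_3+q_3\,b_0)+\dd j\,,
\end{equation}
where wedge products are understood and every form is covariant. The terms with $b_3$ and $b_0$ occur only for type I. The cocycle conditions are
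\begin{equation}\label{eq:closed}
 \dd b_1\approx0\,,\quad\dd b_0\approx0\,,\quad\dd b_3+b_0\tr{\cal R}^2\approx0\,.
\end{equation}

\subsection{Unimodular Gravity and the dilaton}

Consider first the term $q_3b_1$. If $n=4$, then $b_1$ has one derivative. It is a constant multiple of $\dd\phi$ for type II, and vanishes otherwise. Since $q_3\,\dd\phi\simeq\phi\tr{\cal R}^2$, this gives the coupling $\kappa$ of Eq.~\eqref{eq:II}.

If $n>4$, then (F2) with $\sigma=0$ and $w=n-4$ gives $b_1\approx\dd f$. Because $b_1$ is natural,
\begin{equation}
 \partial_\mu(\gamma f-\chi^\nu\partial_\nu f)\approx0\,,
\end{equation}
and (F1) implies $\gamma f\approx\chi^\nu\partial_\nu f$. The coefficient of $\gamma u$ in this relation shows that $f$ does not depend on $u$, so $f$ is a natural scalar. The identity
\begin{equation}
 q_3\,\dd f=f\tr{\cal R}^2-\dd(fq_3)
\end{equation}
then absorbs the term into $b_4$ and $j$. This brings $L$ on shell to the required form for types II and III.

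\subsection{General Relativity}

For type I the term $q_3b_1$ is removed in the same way, and two more terms remain. The scalar $b_0$ has $n-4$ derivatives, so it vanishes for $n>4$ by (F3). For $n=4$ it is a constant, and $b_3$ is linear in the first derivative of the Weyl tensor. On shell this derivative contains no vector, so $b_3\approx0$. Since $\tr{\cal R}^2\not\approx0$, Eq.~\eqref{eq:closed} again gives $b_0=0$.

It follows that $b_3$ is closed. By (F4), $b_3\approx\dd b_2$, and $\dd\phi\,b_3\approx-\dd(\dd\phi\,b_2)$ is the differential of a covariant form.

\subsection{The field redefinition}

For all three types, $L$ now differs from a term of the required form by a covariant total derivative and by a combination of derivatives of $E_2$. We project the coefficients of this combination onto invariants and integrate by parts:
\begin{equation}
 {\cal L}_n\simeq{\cal L}_n^{\rm I,II,III}+E_2^{\mu\nu}X_{\mu\nu}\,.
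\end{equation}
The tensor $X_{\mu\nu}$ is covariant, has $n-2$ derivatives, and can be taken trace-free in case (B). The substitution
\begin{equation}
 g\longrightarrow g\,\exp\big(-\ell^{\,n-2}g^{-1}X\big)
\end{equation}
removes the last term and leaves the lower orders unchanged. It preserves the class \eqref{eq:S}, the unimodular constraint in case (B), and the set of extendable solutions. We can therefore repeat the argument with $n+2$ derivatives. Only finitely many substitutions affect a given power of $\ell$, so their composition is well defined. This proves (a)$\Rightarrow$(c).

\subsection{Wess--Zumino terms}\label{sect:WZ}

Cosets also admit terms that are invariant only up to total derivatives, which come from closed invariant five-forms \cite{DHW}. The two classes of $H^5(U(4)/SO(4))$ give the four-derivative terms
\begin{equation}
 \theta_1\int_{M_5}\tr(g^{-1}\dd g)^5+\theta_2\int\phi\,{\cal E}\,,
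\end{equation}
where ${\cal E}$ is the Euler four-form and $\partial M_5$ is spacetime. Let us add them to $S_4$. Their field equations are covariant, so Eq.~\eqref{eq:obstruction} still holds.

Up to signs and total derivatives, their variations are the parts of ghost number one of two cocycles of $\gamma+\dd$. These are $\tr[g^{-1}(\gamma+\dd)g]^5$ and, for type I only, $e^\rho(q_1{\cal E})$. The descent based on (F1) now shows that the corresponding combination of cocycles is exact. Setting $\dd x=0$, we find that
\begin{equation}
 \theta_1\tr(g^{-1}\gamma g)^5\pm\theta_2\,q_1{\cal E}
\end{equation}
is $\gamma$-exact on shell.

Restrict this relation to constant metrics $g=A^T\eta A$ with $A\in SL(4)$, and to linear traceless ghosts. Then ${\cal E}=0$, and $\gamma$ becomes the exterior derivative on the group. The relation is polynomial in $A$, so it continues to $SU(4)$. There $\tr(g^{-1}\dd g)^5$ is cohomologous to $2\tr(A^{-1}\dd A)^5$, because this class is additive under products and even under transposition. It is not exact, so $\theta_1=0$.

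For type I, exactness of $q_1{\cal E}$ would require ${\cal E}\approx\dd b_3+b_0\tr{\cal R}^2$, with $b_3\approx0$ and $b_0$ constant as above. On shell, ${\cal E}$ and $\tr{\cal R}^2$ are proportional to the real and imaginary parts of the square of the Weyl spinor, so they are independent. Hence $\theta_2=0$.

For type II the term $\phi\,{\cal E}$ is TDiff invariant, and covariant redefinitions change it only by terms of the class \eqref{eq:S}. The Theorem thus holds with this Gauss--Bonnet coupling added to Eq.~\eqref{eq:II}, and with no other change.

\section{Discussion}

We can now compare the breaking patterns at all orders. Types I and III are labeled by the same functions $F$. The equations of type III are the trace-free part of those of type I, and the Bianchi identity turns them into $E^{\mu\nu}=\lambda\sqrt{-g}\,g^{\mu\nu}$ with $\lambda$ constant. Conversely, every metric is unimodular in suitable local coordinates. This equivalence is familiar for actions built from the curvature \cite{Status}. The Theorem shows that the cosets have no other consistent actions with only a graviton. The higher-order differences contemplated in Ref.~\cite{VZ} therefore either amount to a choice of $F$, are removed by a redefinition, or obstruct perturbation theory.

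Type II is physically distinct already at leading order. If $\phi$ is regarded as an independent scalar, the Bianchi identity makes $\delta S/\delta\phi=\lambda$ constant on the solutions. The equations are then those of the covariant action $S+\lambda\int\sqrt{-g}\,e^{-\phi}$ in the gauge $\sqrt{-g}=e^\phi$, as found for TDiff actions in Ref.~\cite{BelloMorales}.

The proof also bounds the order at which an inconsistency appears. If (c) first fails at $n$ derivatives, then ${\cal N}[S_n]$ has at most $n+2$ derivatives. By Appendix~\ref{app:shell}, all extendable solutions then satisfy a nontrivial polynomial constraint of degree at most $n+2$.

No test at a fixed order in the amplitude can replace condition (a). Indeed, let us add the term $\ell^{4r-2}\sqrt{-g}\,(\tilde Q^2)^{2r}$ to one of the three leading Lagrangians. It does not affect the equations below order $t^{4r-1}$. Now transform $\eta$ with the flow of a nonzero, compactly supported, divergence-free spatial vector field $\zeta$. These metrics solve $E_2=0$, but on them
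\begin{equation}
 S_{4r}=t^{4r}\int\dd^4x\,(\Box\zeta\cdot\Box\zeta)^{2r}+\dots
\end{equation}
is not constant. This violates Eq.~\eqref{eq:obstruction}.

Our statements are classical, local and perturbative around flat space. They do not exclude that an obstructed action has a meaning on another background, where the would-be gauge modes may acquire kinetic terms. We have also left out light matter. Its conserved currents would violate (F4) and allow couplings $J^\mu\partial_\mu\phi$ in Eq.~\eqref{eq:L}, and it would be interesting to extend the classification to that case.

\appendix

\section{Local functions on shell}\label{app:shell}

Let ${\cal D}=\mathbb R[p_0,\dots,p_3]$, with $p_\mu$ acting as $\partial_\mu$. Let $K(p)$ be the symmetric $m\times m$ matrix of the linearized equations, with $m=10$ or $9$. The linear functions of $h$ and its derivatives, modulo these equations, form the module $V={\cal D}^m/K{\cal D}^m$. The polynomial functions on linear solutions are $\Sym V$.

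We first find all polynomial solutions of $KH=0$. For types II and III, $KH$ differs from the linearized Einstein tensor $G(H)$ by a multiple of $\eta$. Contraction with $p$ shows that this multiple vanishes. Hence $G(H)=0$, and for type II also $\tr H=0$, which for type III holds by definition. For $p^2\ne0$, the equation $G(H)=0$ implies
\begin{equation}
 H_{\mu\nu}=p_\mu\zeta_\nu+p_\nu\zeta_\mu\,,
\end{equation}
with $\zeta_\mu=H_{\mu\mu}/2p_\mu$ (no sum). The relation $2p_\mu p_\nu H_{\mu\nu}=p_\mu^2H_{\nu\nu}+p_\nu^2H_{\mu\mu}$ for $\mu\neq\nu$ shows that $p_\mu$ divides $H_{\mu\mu}$, so $\zeta$ is polynomial. For type I we obtain the exact sequence
\begin{equation}\label{eq:res1}
 0\to{\cal D}^4\to{\cal D}^{10}\xrightarrow{K}{\cal D}^{10}\to V\to0\,.
\end{equation}
For types II and III we also have $p\cdot\zeta=0$. Exactness of the Koszul complex of the $p_\mu$ \cite{Eisenbud} then gives
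\begin{equation}\label{eq:res2}
 0\to{\cal D}\xrightarrow{p\wedge}{\cal D}^4\xrightarrow{p\wedge}{\cal D}^6
 \to{\cal D}^m\xrightarrow{K}{\cal D}^m\to V\to0\,.
\end{equation}
In words, every linear relation among the derivatives of the linearized equations follows from the linearization of ${\cal N}[S_2]=0$.

This proves (c)$\Rightarrow$(b). In the redefined variables, the equations at order $t^i\ell^j$ read $Kh_{ij}=J_{ij}$, where $J_{ij}$ depends on lower orders. Once those are solved, the exact identity ${\cal N}[S]=0$ shows that $J_{ij}$ obeys the linearized identity. It thus obeys all compatibility conditions, and the Taylor coefficients of $h_{ij}$ can be found degree by degree.

Next, let $\hat{\cal A}$ be defined like ${\cal A}$, but with formal power series in the undifferentiated $h$. Let ${\cal I}$ be the ideal of the equations, and $\mathfrak m$ the ideal generated by $h$ and its derivatives. If a linear combination of derivatives of $E_2$ has no linear part, the exact identity ${\cal N}[S_2]=0$ places it in $\mathfrak m{\cal I}$. The terms with a given number of derivatives form a finitely generated module over $\mathbb R[[h]]$. By Nakayama's lemma and induction on this number, ${\cal I}$ is generated by derivatives of $E_2$ whose linear parts are independent. These generators can be used as coordinates in place of their linear parts.

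Hence $\hat{\cal A}$ is freely generated by the remaining coordinates, and its graded algebra with respect to $\mathfrak m$ is $\Sym V$. A nonzero $Y\in\hat{\cal A}$ has a nonzero leading term $Y^{(k)}\in\Sym^kV$. On any solution $g=\eta\exp(th+\dots)$ of $E_2=0$,
\begin{equation}
 Y=t^kY^{(k)}(h)+O(t^{k+1})\,.
\end{equation}

Finally, suppose that a covariant tensor $Y$ vanishes in $\hat{\cal A}$ when the undifferentiated $h$ is set to zero. At $g=\eta$ it is then a combination of derivatives of $E_2$, with polynomial coefficients that can be chosen Lorentz covariant. Replacing $\eta$ by $g$ in the coefficients gives a relation between covariant tensors. It holds everywhere, because the linear group is transitive on the allowed metrics, so $Y\approx0$. A covariant tensor $Y\not\approx0$ therefore has a nonzero leading term, whose degree is at most its number of derivatives.

\section{Closed forms on shell}\label{app:forms}

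For a ${\cal D}$-module $Z$, let $H^q(Z)$ be the cohomology of $\dd$ on $q$-forms with coefficients in $Z$. On tensor products, $\partial_\mu$ acts by the Leibniz rule. The module ${\cal D}\otimes Z$ is free, so its only cohomology is $H^4=Z$, the isomorphism being integration by parts. Given a free resolution of a module $M$, it follows that $H^{4-j}(M\otimes Z)$ is the $j$th homology of the complex obtained by replacing ${\cal D}$ with $Z$ and $p$ with $-\partial$.

\emph{Proof of (F1).} Let $M$ be spanned by the ghosts and their derivatives. It is free for Diff, and has the resolution $0\to{\cal D}\to{\cal D}^4\to M\to0$ for TDiff. Thus $H^q(M\otimes Z)=0$ for $q\le2$, while $H^3(M\otimes Z)$ is zero for Diff and equals $H^0(Z)$ for TDiff. The last group vanishes if $Z$ contains another factor $M$. The coefficients at ghost number $p$ form a direct summand of $M^{\otimes p}\otimes{\cal A}$, which gives the claim.

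\emph{Proof of (F2) and (F3).} For type I, Eq.~\eqref{eq:res1} gives $H^q(V^{\otimes k})=0$ for $q=0,1$ and $k\ge1$. Applied to leading terms, the case $q=0$ proves (F3).

For types II and III, the left end of Eq.~\eqref{eq:res2} is the beginning of the de Rham complex. Therefore
\begin{equation}
 H^q(V\otimes Z)\cong H^q(Z)\,,\qquad q=0,1\,,
\end{equation}
compatibly with the Lorentz group. By induction from $Z=\mathbb R$, the group $H^0(V^{\otimes k})$ is one-dimensional and $H^1(V^{\otimes k})$ is a Lorentz vector. Now $N[S_2]$ is proportional to $\dd\Lambda$, with $\Lambda=\sqrt{-g}\,\Box\phi$ for type II and $\Lambda=R$ for type III. Thus $\dd\Lambda\approx0$. The linear part of $\Lambda$ is nonzero in $V$, since it is not a multiple of the trace of $Kh$. Hence a closed function in $\hat{\cal A}$ with $w$ derivatives is a multiple of $\Lambda^{w/2}$, and vanishes if $w$ is odd.

For all types, $H^1(\Sym^kV)$ contains no Lorentz singlet. If $\alpha$ is a closed covariant one-form, we can therefore remove its leading terms one after the other. This gives $\alpha=\dd\hat f$, with $\hat f\in\hat{\cal A}$ Lorentz invariant.

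It remains to make $\hat f$ covariant. Its variations under the nine shears are closed functions, hence Lorentz singlets. They also transform in the nine-dimensional representation, so they vanish. In case (A), the failure of $\hat f$ to have density weight $\sigma$ is again a closed function. It is zero for type I and a multiple of $\Lambda^{w/2}$ for type II. Since $\Lambda^{w/2}$ has density weight $w/2\neq\sigma$, adding a multiple of it to $\hat f$ removes the failure. The broken generators shift all components of $h$, so $\hat f$ is now determined by its value at $g=\eta$. It is thus the expansion of a covariant polynomial $f$, and $\alpha\approx\dd f$ by Appendix~\ref{app:shell}.

\emph{Proof of (F4).} This is a version, with a natural potential, of the absence of local conservation laws in vacuum GR \cite{AT}. We give a direct proof, representing operators by polynomials in momenta as in Ref.~\cite{HLMM}.

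On Ricci-flat metrics, natural tensors are freely generated by the totally symmetrized derivatives of the Weyl spinor and of its conjugate \cite{Penrose,AT}. After complexification, these span a module $W$. It can be identified with the polynomials in two-component spinors $\lambda,\tilde\lambda$ such that $\deg\lambda-\deg\tilde\lambda=\pm4$. The covariant derivative acts as multiplication by $\lambda\tilde\lambda$, up to terms of higher degree in the curvature. This degree is bounded for a fixed number of derivatives. It is thus enough to show that a conserved Lorentz vector in $\Sym^kW$ is the divergence of an antisymmetric tensor, which can then be chosen Lorentz covariant.

For $k\le1$ there is no vector. For $k=2$ a vector has the form $\sum f_{ij}\lambda_i\tilde\lambda_j$, where the $f_{ij}$ are polynomials in the contractions $\langle12\rangle$ and $[12]$. The condition on the degrees excludes $i\ne j$ and makes the $f_{ii}$ even under exchange. Bose symmetry then leaves $fP$, with $P=\sum_i\lambda_i\tilde\lambda_i$. Its divergence $fP^2$ vanishes only if $f=0$.

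For $k\ge3$, consider the variety $P=0$ in $\mathbb C^{4k}$. The parts on which the $2\times k$ matrix $\lambda$ has rank $2$, $1$ and $0$ have dimensions $4k-4$, $3k-1$ and $2k$. The codimension is four, so the components of $P$ form a regular sequence. Their Koszul complex is then exact below the top degree \cite{Eisenbud}. Since $\Sym^kW$ is a direct summand of the polynomial ring as a module over $\mathbb C[P]$, we conclude that $H^3(\Sym^kW)=0$.

\end{document}
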